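\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Equivariant geometric transitions and SYZ mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

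\begin{abstract}
We construct the quantum-corrected SYZ mirror of every Calabi--Yau manifold which is projective over an affine variety and carries a volume-preserving torus action whose quotient is an algebraic torus of complementary dimension. We deduce that an equivariant geometric transition is reversed by mirror symmetry if and only if no part of its discriminant escapes to infinity. This extends the theorem of Kanazawa--Lau on generalized and orbifolded conifolds to all such transitions, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A geometric transition $\hX\to X_0\rightsquigarrow\tX$ passes from one Calabi--Yau manifold to another by contracting the first to a singular variety and then smoothing it. Morrison predicted that mirror symmetry turns this process around.

\begin{Conj}[Morrison \cite{Mor}]\label{conj}
If $Y_1$ is mirror to $\hX$ and $Y_2$ is mirror to $\tX$, then there is a geometric transition $Y_2\to Y_0\rightsquigarrow Y_1$.
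\end{Conj}

Kanazawa and Lau \cite{KL} verified this, by counting holomorphic discs, for the punctured generalized and orbifolded conifolds
\[
G_{k,l}=\{uv=(1+z_1)^k(1+z_2)^l\},\quad
O_{k,l}=\{u_1v_1=(1+z)^k,\ u_2v_2=(1+z)^l\},
\]
where $z,z_1,z_2\in\C^\times$. They showed that the resolution of either one is SYZ mirror to the smoothing of the other. On both threefolds a torus acts preserving the volume form, and the quotient is again a torus. We show that this feature alone suffices to compute the mirror.

Fix $m,n\ge1$ and put $N=m+n$. Let $S=(\C^\times)^m$ and $T=(\C^\times)^n$ have coordinates $z$ and $t$.

\begin{Def}
A Calabi--Yau $T$-variety over $S$ is a normal $N$-dimensional variety $X$, projective over an affine variety, with an effective $T$-action such that $\C[X]^T=\C[S]$ and the smooth locus has an invariant nowhere vanishing algebraic $N$-form.
\end{Def}

For a lattice polytope $Q$ put $h_Q(u)=-\min_{q\in Q}\langle u,q\rangle$. We will see that the affinization of such a variety is always of the form
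\begin{equation}\label{eq:XfQ}
X(f;Q):=\Spec\bigoplus_{u\in\Z^n}\C[S]\cdot t^u\prod_{a=1}^r f_a^{\,h_{Q_a}(u)}
\end{equation}
for Laurent polynomials $f_a(z)$ and lattice polytopes $Q_a\subset\R^n$. We call $\{\prod f_a=0\}$ the discriminant. A transition is \emph{balanced} if the Newton polytope of the discriminant does not shrink as $\tX$ degenerates to $X_0$. Polarizations, minimal models and equivariant transitions are defined in Section \ref{sec:T}, and the words ``large'' and ``general'' in Section \ref{sec:recipe}.

\begin{Thm}[Theorem \ref{main}]\label{intro}
\begin{enumerate}
\item Let $X$ be a smooth Calabi--Yau $T$-variety over $S$ with a large polarization. Write its affinization as $X(f;Q)$ with the $f_a$ irreducible and pairwise coprime, and let $P_a$ be the Newton polytope of $f_a$. Then the SYZ mirror of $X$ is
\[
X^\vee=X(g;P),
\]
where $g_a$ is the explicit Laurent polynomial \eqref{eq:g}, whose Newton polytope is $Q_a$.
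\item Let $\hX\to X_0\rightsquigarrow\tX$ be an equivariant geometric transition, with $\tX$ a general fiber. Give $\hX$ and $\tX$ large polarizations, the first one general. There are minimal models $Y_1$ of $\hX^\vee$ and $Y_2$ of $\tX^\vee$ joined by an equivariant transition in the reverse direction,
\[
\xymatrix{
\hX\ar[r]\ar[d]_{SYZ}&X_0\ar@{~>}[r]&\tX\ar[d]^{SYZ}\\
Y_1&Y_0\ar@{~>}[l]&Y_2,\ar[l]
}
\]
if and only if the given transition is balanced. If $N\le3$ or $m=1$, then $Y_1$ and $Y_2$ can be taken smooth.
\end{enumerate}
\end{Thm}

Thus mirror symmetry exchanges the polytopes $P_a$ and $Q_a$. A balanced transition is described by a matrix of multiplicities, and its mirror by the transposed matrix. The theorem of \cite{KL} is the case where $N=3$ and the polytopes are sums of coordinate segments. No genericity is required of the $f_a$, and they need not be near a tropical limit. For $N\ge4$ a smooth mirror need not exist (Example \ref{ex:terminal}), which is why minimal models appear.

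We use the SYZ construction of Auroux \cite{Aur} and Chan--Lau--Leung \cite{CLL}. Besides \cite{KL}, the closest earlier cases of (1) are toric Calabi--Yau manifolds \cite{CLL,CCLT}, Altmann's smoothings of toric singularities \cite{Alt}, treated by Lau \cite{Lau}, and nearly tropical conic bundles and their fiber products, treated by Abouzaid--Auroux--Katzarkov \cite{AAK}. In these cases either $m=1$ or all $Q_a$ are unit segments. The exchange of two collections of polytopes is what the Gross--Siebert program \cite{GS} predicts; see \cite{EHM} for a related combinatorial duality. For a single pair of standard simplices it underlies the homological mirror theorems of \cite{Gam,AS}.

Two new ingredients are needed in general. The first is a Lagrangian torus fibration on $X$. As in \cite{Gol,Gro,AAK} we obtain it by symplectic reduction, but the reduced forms are now singular along several intersecting hypersurfaces. We straighten them by a Lipschitz flow. The second is a product formula for open Gromov--Witten invariants. A disc may cross many singular fibers of $X\to S$ and acquire obstructed sphere bubbles in each. We prove that these contributions are independent of one another and of the shape of the discriminant.

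\subsection*{Structure of Paper}
Section \ref{sec:T} classifies Calabi--Yau $T$-varieties and their equivariant transitions. Section \ref{sec:SYZ} carries out the SYZ construction and proves the main theorem. Section \ref{sec:ex} gives examples and marks the limits of the result.

\section{Calabi--Yau $T$-varieties and their transitions}\label{sec:T}

\subsection{The varieties $X(f;Q,\psi)$}
For a prime divisor $E\subset S$ put $Q_E=\sum_a\ord_E(f_a)Q_a$. The variety \eqref{eq:XfQ} depends only on the polyhedral divisor
\begin{equation}\label{eq:pdiv}
\sum_aQ_a\otimes\dv f_a=\sum_EQ_E\otimes E
\end{equation}
in the sense of Altmann--Hausen \cite{AH}. Lattice translations of the $Q_a$ do not change its isomorphism class. For example,
\[
G_{k,l}=X(1+z_1,1+z_2;[0,k],[0,l]),\qquad O_{k,l}=X(1+z;[0,k]\times[0,l]).
\]

Given functions $\psi_a:Q_a\cap\Z^n\to\R$ and $\lambda\in\R^n$, put
\begin{gather*}
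\ell_{a,q}(\lambda)=\psi_a(q)+\langle\lambda,q\rangle-\min_{q'}\big(\psi_a(q')+\langle\lambda,q'\rangle\big),\\
\sigma_a(\lambda)=\conv\{q:\ell_{a,q}(\lambda)=0\},\qquad
\Pi_a=\{\lambda:\dim\sigma_a(\lambda)>0\}.
\end{gather*}
The cones spanned by $\bigcup_a\sigma_a(\lambda)\times\{e_a\}\subset\R^n\times\R^r$ and their faces form the fan of a toric variety $M_\psi$. It has a monomial map $s:M_\psi\to\C^r$, and we define
\[
X(f;Q,\psi)=S\times_{\C^r}M_\psi
\]
by the equations $s_a=f_a$. This variety is projective over $X(f;Q)$ and is covered by the charts $X(f;\sigma(\lambda))$. Write $H_a=\{f_a=0\}$ and $H=\bigcup H_a$. The part over $S\setminus H$ is $(S\setminus H)\times T$, and we put
\[
\Omega=\Omega_S\wedge d\log t_1\wedge\dots\wedge d\log t_n,\qquad \Omega_S=d\log z_1\wedge\dots\wedge d\log z_m .
\]
For $q\in\Z^n$ let $D_{E,q}$ be the invariant divisorial valuation which takes the value $\ord_E\phi+\langle u,q\rangle$ on $\phi t^u$, where $\phi\in\C(S)$.

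\begin{Prop}\label{structure}
\begin{enumerate}
\item $X(f;Q,\psi)$ is a Calabi--Yau $T$-variety with volume form $\Omega$ and canonical singularities. The invariant divisors over it with discrepancy zero are the $D_{E,q}$ with $q\in Q_E\cap\Z^n$.
\item Every Calabi--Yau $T$-variety over $S$ is isomorphic to some $X(f;Q,\psi)$ in which the $f_a$ are irreducible and pairwise coprime and $\dim Q_a>0$.
\end{enumerate}
\end{Prop}

We call a presentation as in (2) \emph{reduced}, and then write $D_{a,q}=D_{H_a,q}$.

\begin{proof}
An invariant divisorial valuation $\nu$ of $\C(S)(t)$ is monomial in $t$. Its restriction to $\C(S)$ is $k\ord_E$ for some $k\ge0$ and some prime divisor $E$ on a birational model of $S$. So $\nu$ is a toric valuation in $t$ and a local equation of $E$. Since a logarithmic volume form has a simple pole along every toric divisor,
\begin{equation}\label{eq:disc}
1+\nu(\phi\,\Omega)=k\big(1+\ord_E(\phi\,\Omega_S)\big)\qquad(\phi\in\C(S)^\times).
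\end{equation}

(1) It suffices to treat $X(f;Q)$. Its ring is cut out of $\C(S)[t^{\pm1}]$ by the valuations $D_{E,q}$ with $q\in Q_E\cap\Z^n$. Hence it is normal and its invariant prime divisors are among these. By \eqref{eq:disc}, $\Omega$ has no zeros or poles on it. If $\nu$ has a center on $X(f;Q)$, then $k\ge1$ and $E$ has a center on the smooth variety $S$. So $\nu(\Omega)\ge0$, with equality exactly when $k=1$ and $E\subset S$, that is, when $\nu=D_{E,q}$. This valuation has a center exactly when $q\in Q_E$. Apply this to the divisors of an equivariant resolution.

(2) The field $\C(X)^T$ is algebraic over $\C(S)$, and $\C[X]^T$ is integrally closed in it. Hence $\C(X)^T=\C(S)$ and $\C(X)=\C(S)(t)$ for semi-invariants $t_j$. The volume form is $\phi\,\Omega$ with $\phi\in\C(S)$. For every invariant prime divisor of $X$, \eqref{eq:disc} gives $k=1$ and $\ord_E(\phi\,\Omega_S)=0$. Every prime divisor of $S$ occurs as such an $E$, because $X\to S$ is surjective. So $\phi$ is a unit, and then every $E$ which occurs lies in $S$.

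Thus the invariant prime divisors of $X$ have the form $D_{E,q}$. Let $Q_E$ be the convex hull of those $q$ which occur over $E$. It is $\{0\}$ for almost all $E$. After multiplying the $t_j$ by elements of $\C(S)$, it is $\{0\}$ whenever it is a point. Let $H_a=\{f_a=0\}$ be the remaining divisors. An ample divisor on $X$ is linearly equivalent to some $\Psi=\sum\psi_a(q)D_{a,q}$, and its section ring is
\[
\bigoplus_{k\ge0,\ u\in\Z^n}\C[S]\cdot t^u\prod_af_a^{-\min_q(\langle u,q\rangle+k\psi_a(q))}.
\]
The Proj of this ring is $X(f;Q,\psi)$, where $\psi_a$ is given large values at the lattice points which do not occur.
\end{proof}

\subsection{Smooth and minimal models}
Let $X$ be smooth, with a reduced presentation. It has no exceptional divisors of discrepancy zero, so all $D_{a,q}$ with $q\in Q_a\cap\Z^n$ are divisors on $X$. A \emph{polarization} is an ample real divisor $\Psi=\sum\psi_a(q)D_{a,q}$. We have $X=X(f;Q,\psi)$ for every polarization: this was just shown for rational $\psi$, and a real $\psi$ has the same fan as suitable nearby rational ones.

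\begin{Lem}\label{smooth}
Let $X$ be smooth as above, $z\in S$ and $\lambda\in\R^n$. The vectors $(q,e_a)$ with $f_a(z)=0$ and $q\in\sigma_a(\lambda)\cap\Z^n$ are part of a lattice basis. The differentials $df_a(z)$ with $f_a(z)=0$ and $\lambda\in\Pi_a$ are linearly independent.
\end{Lem}

\begin{proof}
The corresponding $D_{a,q}$ are Cartier divisors on the smooth chart $X(f;\sigma(\lambda))$. Each maps onto $H_a$, so contains the unique closed orbit over $z$. Near that orbit it is defined by a homogeneous function $\phi t^u$. The orders of $\phi t^u$ along these divisors give an integral linear form which is $1$ on $(q,e_a)$ and $0$ on the other vectors. This proves the first claim. Over a neighborhood of $z$ the chart is therefore the product of a torus with $\{\prod_qx_{a,q}=f_a\}$, where $a$ runs over the indices with $f_a(z)=0$. The Jacobian criterion at $x=0$ gives the second claim.
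\end{proof}

In particular the single pair $(Q_a,\psi_a)$ defines a smooth toric Calabi--Yau variety $s:M_a\to\C$. Away from the other $H_b$, the variety $X$ is the pullback of $M_a$ by $f_a$.

A \emph{minimal model} of $X(f;Q)$ is a $\Q$-factorial terminal Calabi--Yau $T$-variety with this affinization. Call $\psi$ \emph{fine} if the fan of $M_\psi$ is simplicial and every $(q,e_a)$ spans a ray. Every $\psi$ has a fine refinement, since a regular subdivision can be refined to a regular triangulation using all lattice points.

\begin{Lem}\label{minimal}
Let $\psi$ be fine and $X=X(f;Q,\psi)$.
\begin{enumerate}
\item If the presentation is reduced, $X$ is a minimal model.
\item If the divisors $\dv f_a$ are smooth and cross normally, $X$ is a minimal model. It is smooth if $N\le3$.
\item If $n=1$ and each $\dv f_a$ is smooth, $X$ is smooth.
\end{enumerate}
\end{Lem}

\begin{proof}
In (1) and (2) all divisors listed in Proposition \ref{structure}(1) lie on $X$, so $X$ is terminal. In (1) the class group is generated by the $D_{a,q}$, which are pullbacks of $\Q$-Cartier toric divisors. In (2) $X$ is locally a simplicial toric variety, and a Gorenstein terminal one of dimension at most three is smooth. In (3) each chart is $S\times T$ or $\{uv=f_a\}$.
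\end{proof}

\subsection{Equivariant transitions}
Let $\Gamma$ be a smooth connected affine curve with a point $0$. Let $F_b\in\C[S\times\Gamma]$ have nonzero restrictions $F_{b,c}$ for all $c\in\Gamma$, and let $\dim Q_b>0$. The construction above gives a flat family over $\Gamma$ with fibers $X_c=X(F_c;Q,\psi)$.

This is the general equivariant family. Indeed, Proposition \ref{structure} uses only that $S$ is smooth and affine with trivial Picard group and has a volume form. Applied over the local ring of $\Gamma$ at $0$, it shows that every Calabi--Yau $T$-variety over $S\times\Gamma$ with irreducible fibers over $\Gamma$ has this form near $0$, with a reduced presentation. Shrinking $\Gamma$, we assume that for $c\neq0$ the product $\prod_bF_{b,c}$ is square-free and the Newton polytope $\widetilde P_b$ of $F_{b,c}$ is independent of $c$.

\begin{Def}
An equivariant transition $\hX\to X_0\rightsquigarrow\tX$ consists of such a family, a fiber $\tX=X_c$ with $c\ne0$, and an equivariant projective birational morphism $\hX\to X_0$, where $\hX$ and all fibers over $\Gamma\setminus\{0\}$ are minimal models. It is geometric if they are smooth. It is balanced if $F_{b,0}$ has Newton polytope $\widetilde P_b$ for every $b$.
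\end{Def}

Let $f_a$ be the distinct irreducible factors of $\prod_bF_{b,0}$, with Newton polytopes $P_a$. Up to units $F_{b,0}=\prod_af_a^{k_{ab}}$. By \eqref{eq:pdiv}, the affinization of $\hX$ is $X(f;\widehat Q)$, where
\begin{equation}\label{eq:matrix}
\widehat Q_a=\sum_bk_{ab}Q_b;\qquad\text{in the balanced case also}\qquad \widetilde P_b=\sum_ak_{ab}P_a
\end{equation}
up to translation.

For any $X$ with affinization $X(f;Q)$ and Newton polytopes $P_a$, put
\[
\Theta_X(\alpha,u)=\sum_a\big(h_{P_a}(\alpha)+h_{P_a}(-\alpha)\big)\big(h_{Q_a}(u)+h_{Q_a}(-u)\big).
\]
Widths are additive and translation invariant, so $\Theta_X$ does not depend on the presentation.

\begin{Lem}\label{theta}
Every equivariant transition satisfies $\Theta_{\hX}\le\Theta_{\tX}$, with equality if and only if it is balanced.
\end{Lem}

\begin{proof}
The Newton polytope of $F_{b,0}$ is contained in $\widetilde P_b$, and nested polytopes with the same width in every direction coincide. For general $u$ all $Q_b$ have positive width.
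\end{proof}

\section{SYZ mirror construction}\label{sec:SYZ}

The goal of this section is the following theorem. On the mirror side the dual torus $S^\vee$ acts, with quotient $T^\vee$.

\begin{Thm}\label{main}
\begin{enumerate}
\item Let $X=X(f;Q,\psi)$ be smooth, with a reduced presentation and a large polarization. Its SYZ mirror is $X^\vee=X(g;P)$, with $g_a$ given by \eqref{eq:g}.
\item Let $\hX\to X_0\rightsquigarrow\tX$ be an equivariant geometric transition with $\tX$ a general fiber. Take large polarizations, general on $\hX$. An equivariant transition $Y_2\to Y_0\rightsquigarrow Y_1$ from a minimal model of $\tX^\vee$ to a minimal model of $\hX^\vee$ exists if and only if the given transition is balanced. It can be chosen geometric if $N\le3$ or $m=1$.
\end{enumerate}
\end{Thm}

Until Section \ref{sec:reverse}, $X$ is as in (1).

\subsection{SYZ construction with quantum corrections}\label{sec:recipe}
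In \cite{CLL,KL} the mirror is the spectrum of the ring generated by the disc counts attached to the boundary divisors of a chosen compactification. To avoid that choice, we use every possible boundary divisor and add them one at a time. Partial compactifications are used in a similar way in \cite[Section 2]{AAK}.

The divisorial valuations along which $\Omega$ has a pole are the toric divisors of $S\times T$. They are indexed by primitive vectors $v=(\alpha,\gamma)\in\Z^m\oplus\Z^n$. Take the toric variety of the ray $\R_{\ge0}v$, remove the closure of $H\times T$, and glue the result to $X$ along $(S\setminus H)\times T$. We obtain a manifold
\[
X_v=X\sqcup D_v.
\]
It is separated, because along a sequence converging to $D_v$ the coordinate $z$ cannot converge to a point of $H$. The divisor $D_v$ is affine, and $z^{-1}(H)\subset X$ is closed in $X_v$.

Put $\Log z=(\log|z_i|)_i$. Fix a closed set $K\subset\R^m$ with nonempty interior, disjoint from the amoeba $\Log H$. It may be the complement of an arbitrarily small open neighborhood of the amoeba. We will construct a Lagrangian fibration over $\R^m\times\R^n$, continuous and piecewise smooth as in \cite{AAK}. Its fibers $L$ over $\Log^{-1}(K)$ are special Lagrangian and bound no nonconstant holomorphic disc in $X$. The remaining fibers are treated as a thickened wall.

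For such $L$, a class $\beta\in\pi_2(X_v,L)$ has Maslov index $2\beta\cdot D_v$ \cite[Lemma 3.1]{Aur}. We identify classes which have the same boundary and the same intersection numbers with $D_v$ and all $D_{a,q}$. For $\beta\cdot D_v=1$, let $\mathfrak M(\beta,p)$ be the space of stable discs in class $\beta$ whose boundary marked point maps to $p\in L$. We will see that for general $p$ it is compact and that its virtual count $n_\beta$, taken with the standard spin structure of the torus, is independent of $p$. This is the open Gromov--Witten invariant of \cite{FOOO}, evaluated at a general point. Only spheres of Chern number zero will bubble. So $n_\beta$ is the signed count of nearby discs after a small generic domain-dependent perturbation of the complex structure, as in \cite[Chapter 6]{MS}.

For a flat $\mathrm U(1)$-connection $\nabla$ on $L$ put
\[
Z_v(L,\nabla)=\sum_{\beta\cdot D_v=1}n_\beta\,e^{-\int_\beta\omega}\Hol_\nabla(\partial\beta).
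\]
Here $[\omega]\in H^2(X,L)$ is extended to $X_v$ by \eqref{eq:area} below. Another extension differs by a multiple of $D_v$ and only rescales $Z_v$. The \emph{SYZ mirror} $X^\vee$ is the spectrum of the algebra generated by all the functions $Z_v$.

We need one known computation. Let $D_q$ be the toric divisors of $M_a$ and $\beta_q$ the basic disc classes of a moment-map fiber. For $C\in H_2(M_a)$ let $n^a_{q,C}$ be the invariant of $\beta_q+C$. Define
\begin{equation}\label{eq:g}
g_a(w)=\sum_{q\in Q_a\cap\Z^n}\Big(\sum_Cn^a_{q,C}\,e^{-\Psi\cdot C}\Big)e^{-\psi_a(q)}w^q,
\end{equation}
where $\Psi\cdot C=\sum_q\psi_a(q)D_q\cdot C$. The variety $M_a$ is a semi-projective toric Calabi--Yau manifold times a torus, and the torus factor does not affect these invariants.

\begin{Thm}[Open mirror theorem {\cite[Theorem 1.4(1)]{CCLT}}]\label{CCLT}
Put
\[
I_q(\check x)=\sum_C\frac{(-1)^{D_q\cdot C}(-D_q\cdot C-1)!}{\prod_{q'\ne q}(D_{q'}\cdot C)!}\,\check x^C,
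\]
summed over effective $C$ with $D_q\cdot C<0$ and $D_{q'}\cdot C\ge0$ for $q'\neq q$. Then $\sum_Cn^a_{q,C}x^C=\exp I_q(\check x)$ under the mirror map $x^C=\check x^C\exp\big(-\sum_q(D_q\cdot C)I_q(\check x)\big)$.
\end{Thm}

\begin{Lem}\label{large}
Replace $\psi$ by $R\psi$ with $R\gg0$. Then the coefficients of $g_a$ converge, its Newton polytope is $Q_a$, and $\dv g_a$ is smooth. After adding a small generic linear function to each $\psi_a$, the divisors $\dv g_a$ cross normally.
\end{Lem}

\begin{proof}
The series $I_q$ converge near $0$, so the inner sums in \eqref{eq:g} converge and tend to $1$ as $R\to\infty$. For the original $\psi$ there is $\epsilon>0$ such that, for every $\lambda$, the points $q$ with $\ell_{a,q}(\lambda)<\epsilon$ lie in one cell $\sigma_a(\lambda')$. This holds because a positive function with finitely many affine pieces has a positive minimum. Hence at any $w$ the terms $c_q$ of $g_a$ outside one cell are $O(e^{-R\epsilon})$ times the largest term. At a singular point we would have $\sum c_q\,(q,1)=0$, contradicting the independence in Lemma \ref{smooth}.

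Adding $\langle b_a,\cdot\rangle$ to $\psi_a$ replaces $g_a(w)$ by $g_a(e^{-b_a}w)$. Small real translations are Zariski dense, so the last claim follows from Kleiman's transversality theorem.
\end{proof}

We call a polarization \emph{large} if the first three conclusions hold, and \emph{general} if moreover the $\dv g_a$ cross normally.

\subsection{The Lagrangian fibration}

\begin{Prop}\label{fibration}
There is a K\"ahler form $\omega$ in the class of $\Psi$, invariant under the compact torus of $T$ with moment map $\mu$, and a proper continuous map $\pi=(\pi',\mu):X\to\R^m\times\R^n$ with the following properties.
\begin{enumerate}
\item Every fiber which avoids $\bigcup_a\{f_a=0,\ \mu\in\Pi_a\}$ is a smooth Lagrangian torus. Where $\mu\notin\bigcup\Pi_a$, the map $\pi$ is a smooth torus bundle.
\item For $\xi\in K$ and $\lambda\in\R^n$, the set $L_{\xi,\lambda}=\{\Log z=\xi,\ \mu=\lambda\}$ is a fiber of $\pi$ and is special with respect to $\Omega$.
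\item On $(S\setminus H)\times T$ we have $\omega=d\eta$, and every $2$-chain $\beta$ in $X$ with boundary in this set satisfies
\begin{equation}\label{eq:area}
\int_\beta\omega=\int_{\partial\beta}\eta+\Psi\cdot\beta .
\end{equation}
\end{enumerate}
\end{Prop}

\begin{proof}
Normalize $d^c$ by $d^c\log|x|^2=d\arg x/2\pi$. A function of $\xi=\Log z$ can be chosen with Hessian larger than any prescribed continuous function: take a rapidly increasing convex function of $|\xi|^2$.

\emph{Step 1: the K\"ahler form.}
Choose a smooth function $\chi(\xi)$ equal to $0$ near $\Log H$ and to $1$ on an open set $U\supset K$. Choose $\kappa(\xi)$ so convex that each $\kappa_a=\kappa-\chi\log|f_a|^2$ is plurisubharmonic, and put $\|f_a\|^2=e^{\kappa_a}|f_a|^2$. Over $U$ both $\|f_a\|^2=e^\kappa$ and $dd^c\kappa_a$ are invariant under the compact torus of $S$. A further strictly convex function $\kappa_0(\xi)$ will be fixed below.

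The homogeneous coordinates of $M_\psi$ present $X$ as a quotient of
\[
W=\Big\{(z,x,t')\in S\times\prod_a\C^{Q_a\cap\Z^n}\times T\ :\ \prod_qx_{a,q}=f_a(z)\Big\}.
\]
The group rescales the $x_{a,q}$ and $t'$, preserving each $\prod_qx_{a,q}$ and $t=t'\prod x_{a,q}^{\,q}$. Put $\nu_a=\#(Q_a\cap\Z^n)$, $\|x_{a,q}\|^2=e^{\kappa_a/\nu_a}|x_{a,q}|^2$ and $\lambda=2\Log t'$. The function
\[
\mathcal K=\kappa_0+\sum\|x_{a,q}\|^2+\tfrac12|\lambda|^2
\]
is strictly plurisubharmonic. The level $\psi$ of the moment map is given by
\[
\|x_{a,q}\|^2=\rho_a+\ell_{a,q}(\lambda),\qquad\rho_a\ge0 .
\]
By Lemma \ref{smooth}, $W$ is smooth and the action is free along this level. K\"ahler reduction gives a form $\omega$ on $X$ with $\mu=\lambda$, and $(z,\mu):X\to S\times\R^n$ is the quotient by the compact torus of $T$. The form $\eta=d^c\mathcal K-\sum\psi_a(q)\,d\arg x_{a,q}/2\pi$ descends from the level set, and Stokes' theorem gives (3).

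Let $\bar\ell_a$ be the average of the $\ell_{a,q}$. The reduced form on $S$ at level $\lambda$ is
\[
\omega^0_\lambda=\omega^1_\lambda+\sum_ad\big(\rho_a\,d^c\log\|f_a\|^2\big),\qquad
\omega^1_\lambda=dd^c\kappa_0+\sum_a\bar\ell_a(\lambda)\,dd^c\kappa_a,
\]
where $\prod_q(\rho_a+\ell_{a,q})=\|f_a\|^2$. It is singular along $H_a$ when $\lambda\in\Pi_a$.

\emph{Step 2: removing the singularities.}
Give $S\times\C^r$ the K\"ahler form $\omega^1_\lambda+\sum dd^c\rho_a$, where now $\rho_a=e^{\kappa_a}|x_a|^2$. For $\tau\in[0,1]$ put
\[
R_{a,q}=(\rho_a+\ell_{a,q}(\lambda)+\tau^2)^{1/2},\qquad
E_a=(1-\tau)f_a(z)-x_a{\prod_q}'R_{a,q}.
\]
The prime omits one index with $\ell_{a,q}=0$. The zero set $\Sigma_\tau$ of $E=(E_a)$ is the graph of a continuous function on $S$. For $\tau<1$ and off $H$, the induced form is
\begin{equation}\label{eq:graph}
\omega_\lambda^\tau=\omega^1_\lambda+\sum_a\Big(\theta_a^{-1}\,d\log\|f_a\|^2\wedge d^c\log\|f_a\|^2+\rho_a\,dd^c\kappa_a\Big),
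\end{equation}
where $\theta_a=\rho_a^{-1}+\sum_q'R_{a,q}^{-2}$. These forms join $\omega^0_\lambda$ to $\omega^1_\lambda$, and each summand is a semipositive $(1,1)$-form.

On compact sets, the first derivatives of $R_{a,q}$ in $(z,x,\tau)$ are bounded and the second derivatives are $O(1/|x_a|)$. The factor $x_a$ in $E_a$ cancels this growth. Hence $E$ is $C^1$ in $(z,x,\tau)$, and its derivative is locally Lipschitz in these variables, locally uniformly in $\lambda$, and is continuous in $\lambda$.

At a point of $\Sigma_\tau$, the function $E_a$ is smooth with $\partial E_a/\partial x_a$ invertible, unless $\tau=0$, $f_a=0$ and $\lambda\in\Pi_a$. For these exceptional indices $d_{z,x}E_a=df_a$. By Lemma \ref{smooth}, $d_{z,x}E$ is therefore surjective. Its kernel projects isomorphically onto the complex vector space formed by the exceptional $x_a$-directions and the common kernel of the exceptional $df_a$. There the induced form is positive, by \eqref{eq:graph} and continuity. So the kernel is symplectic.

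Let $V$ be the vector field symplectically orthogonal to this kernel with $d_{z,x}E(V)=-\partial_\tau E$. It is defined near the zero set of $E$ and is locally Lipschitz. Hence it has a unique local flow, continuous in $\lambda$, which preserves $E$. Wherever $E$ is smooth, this flow is symplectic parallel transport.

For $0<\tau<1$ and off $H$, the projection $V_S$ of $V$ to $S$ satisfies
\[
\iota_{V_S}\omega^\tau_\lambda=-\sum_a\dot\rho_a\,d^c\log\|f_a\|^2,\qquad
\dot\rho_a\theta_a=-\frac2{1-\tau}-{\sum_q}'\frac{2\tau}{R_{a,q}^2}.
\]
The second identity comes from differentiating $\rho_a\prod'R_{a,q}^2=(1-\tau)^2\|f_a\|^2$. We have $\theta_a^{-1/2}\le\sqrt{\rho_a}\le R_{a,q}$ and $\tau\le R_{a,q}$. So by \eqref{eq:graph} the length of $V_S$ for $\omega_\lambda^\tau$ is at most
\[
C\sum_a|\dot\rho_a|\theta_a^{1/2}\le C'\sum_a\Big(1+\frac{\sqrt{\rho_a}}{1-\tau}\Big)\le C''\sum_a(1+\|f_a\|).
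\]
For the last inequality use $\rho_a^{\nu_a}\le\|f_a\|^2$ when $\tau\le\frac12$, and $R_{a,q}\ge\frac12$ when $\tau\ge\frac12$. The bound is independent of $\lambda$, $\tau$ and $\kappa_0$, and $\omega^\tau_\lambda\ge dd^c\kappa_0$. By taking $\kappa_0$ convex enough, we make the flat length of $V_S$ smaller than any prescribed positive continuous function of $\xi$. Then the flow exists for all $\tau\in[0,1]$ in both directions, and trajectories starting over $K$ stay over $U$. Over $U$ the field is invariant, so it carries fibers of $\Log$ to fibers of $\Log$.

\emph{Step 3: the fibration.}
Join $\omega^1_\lambda$ linearly to its average over the compact torus of $S$. All these forms dominate $dd^c\kappa_0$. The homotopy operator for averaging writes the difference as $d\sum\bar\ell_a(\lambda)\eta_a$, where the $1$-forms $\eta_a$ vanish over $U$ and do not depend on $\lambda$ or $\kappa_0$. For $\kappa_0$ convex enough the Moser field has bounded flat length, locally uniformly in $\lambda$, and so is complete.

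The two flows compose to homeomorphisms $\Phi_\lambda$ of $S$, continuous in $\lambda$. Away from the $H_a$ with $\lambda\in\Pi_a$, they are symplectomorphisms from $\omega^0_\lambda$ to an exact invariant form, for which the fibers of $\Log$ are Lagrangian. Put $\pi'=\Log\Phi_\mu(z)$. A fiber as in (1) is a principal torus bundle over a Lagrangian torus in the reduced space, so it is Lagrangian. The bundle is trivial, since it lies in a chart $X(f;\sigma(\lambda'))\cong S\times T$ with $\lambda'$ generic and near $\lambda$. Everything is smooth in $\lambda$ off $\bigcup\Pi_a$.

By construction each $L_{\xi,\lambda}$ with $\xi\in K$ is a fiber. On it $\Log t$ is a function of $\arg z$, so $\Omega$ restricts to $(\sqrt{-1})^Nd\arg z\wedge d\arg t$.
\end{proof}

\subsection{Holomorphic discs}
Fix $L=L_{\xi,\lambda}$ with $\xi\in K$. A holomorphic disc in $X$ with boundary on $L$ is constant, by the maximum principle applied first to $z^{\pm1}$ and then to $t^{\pm1}$. The winding numbers of $(z,t)$ identify $H_1(L)$ with $\Z^m\oplus\Z^n$. Define $o_a\in\Z^m$ by requiring that $f_a$ winds $\langle o_a,\alpha\rangle$ times along the class $(\alpha,\gamma)$, and put
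\[
d_a(\alpha)=\langle o_a,\alpha\rangle+h_{P_a}(\alpha).
\]

Fix $v=(\alpha,\gamma)$. We take $p=(z_0,t_0)\in L$ such that $f_a(z_0\zeta^\alpha)$ has order exactly $-h_{P_a}(\alpha)$ at $\zeta=0$, and $\prod_af_a(z_0\zeta^\alpha)$ has only simple zeros in $\C^\times$. By Kleiman's theorem this excludes only a proper algebraic set of $z_0$, and $\Log^{-1}(\xi)$ is Zariski dense. By the argument principle $f_a(z_0\zeta^\alpha)$ has $d_a(\alpha)$ zeros in the punctured unit disc. List all these zeros as $\zeta_1,\dots,\zeta_d$, where $\zeta_j$ belongs to $f_{a_j}$. We parametrize discs by the unit disc $\DD$, with
\begin{equation}\label{eq:constraint}
u(\partial\DD)\subset L,\qquad u(0)\in D_v,\qquad u(1)=p .
\end{equation}

\begin{Lem}\label{discs}
For each $\bq=(q_j)\in\prod_j(Q_{a_j}\cap\Z^n)$ there is exactly one holomorphic disc $u_\bq$ of Maslov index two which satisfies \eqref{eq:constraint} and meets $D_{a_j,q_j}$ at $\zeta_j$. It is regular and counts $+1$, and
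\[
\partial u_\bq=\Big(\alpha,\gamma+\sum q_j\Big),\qquad\Psi\cdot u_\bq=\sum\psi_{a_j}(q_j).
\]
Every stable disc of Maslov index two through $p$ is some $u_\bq$ with trees of spheres attached at the $\zeta_j$. Each $\mathfrak M(\beta,p)$ is compact.
\end{Lem}

\begin{proof}
No nonconstant component lies in the affine divisor $D_v$. So exactly one component meets $D_v$, once and transversally. A nonconstant sphere meeting $D_v$ at most once has constant $z$, and this value lies in $H$ because the other fibers are tori. Such a sphere misses $D_v$ and $L$. Hence the distinguished component is a disc $u$, and by stability it is the only disc component.

The map $\zeta^{-\alpha}z(u(\zeta))$ takes values in $S$ and has constant moduli on the boundary, so $z\circ u=z_0\zeta^\alpha$. Since $\dv f_a=\sum_qD_{a,q}$ on $X$ and $\zeta_j$ is a simple zero, $u$ meets exactly one $D_{a_j,q_j}$ there, transversally. As in \cite{Lau}, we divide by the Blaschke factors $B_j$ vanishing at $\zeta_j$ and find
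\[
t\circ u=\zeta^\gamma\prod_jB_j(\zeta)^{q_j}\,e^{k(\zeta)}
\]
with $k:\DD\to\C^n$ holomorphic. The boundary condition prescribes $\operatorname{Re}k$ on $\partial\DD$, and $u(1)=p$ then determines $e^k$. Conversely these formulas define a disc for every $\bq$, because $(z,t/f_a^{\,q})$ are coordinates along an open part of $D_{a,q}$ over $H_a\setminus\bigcup_{b\ne a}H_b$.

Split the linearized problem into problems of rank one \cite{Oh}. Varying $p$ gives holomorphic sections which span $T_pL$, so all partial indices are nonnegative. Their sum is $2$, and $du\neq0$ forces one of them to be at least $2$. So they are $(2,0,\dots,0)$. The linearized problem with the constraints \eqref{eq:constraint} is thus isomorphic to that of the standard disc in $\C\times(\C^\times)^{N-1}$, and is invertible.

The sections just found frame $TL$ along $\partial\DD$, and they correspond to the standard frame of the standard disc. In the coordinates $(\arg z,\arg t)$ this frame is block triangular with identity diagonal blocks, by the formula for $z\circ u$ and equivariance. So it is homotopic to the constant frame. Therefore $u_\bq$ has the sign of the standard disc, which is $+1$ \cite{CO}.

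Finally, a tree at $\zeta_j$ lies in a compact fiber of the map from $M_{a_j}$ to its affinization, and its area is bounded in terms of $\beta$. Gromov compactness applies.
\end{proof}

\subsection{Contributions of sphere bubbles}
By Lemma \ref{discs}, $\mathfrak M(\beta,p)$ is a finite disjoint union of compact pieces $\mathfrak M(\bq,C)$. Such a piece consists of $u_\bq$ with a tree of class $C_j\in H_2(M_{a_j})$ at each $\zeta_j$.

\begin{Prop}\label{product}
The piece $\mathfrak M(\bq,C)$ contributes $\prod_jn^{a_j}_{q_j,C_j}$ to $n_\beta$.
\end{Prop}

\begin{proof}
We cut the disc around the points $\zeta_j$ and deform the matching condition until the parts decouple. Write $u=u_\bq$.

\emph{Step 1: coordinates.}
Use $f_{a_j}\circ u$ as the coordinate $\zeta$ on a small disc $\DD_j=\{|\zeta|\le\epsilon\}$ about $\zeta_j$. On a polydisc $U_j\subset S$ choose coordinates $(f_{a_j},z')$ with $z'=0$ along $u$. After acting by a holomorphic map $U_j\to T$, we identify $X|_{U_j}$ with an open subset of $M_{a_j}\times\C^{m-1}$ so that $u|_{\DD_j}$ is
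\[
e(\zeta)=(\zeta,0,0)\quad\text{in the coordinates }(s,\log(t/s^{q_j}),z')\in\C^N .
\]
A tuple of loops near the $e|_{\partial\DD_j}$ has the form $e+h$ with $h\in\bigoplus_jW^{3/2,2}(\partial\DD_j,\C^N)$. Write $h=h^++h^-$ for the splitting into nonnegative and negative Fourier modes.

\emph{Step 2: the outer part.}
Consider holomorphic $W^{2,2}$-maps on the closure of $\DD\setminus\bigcup\DD_j$ which are near $u$ and satisfy \eqref{eq:constraint}. They form a Hilbert manifold, since the linearized problem is solvable on all of $\DD$ by Lemma \ref{discs}. We claim that the map to $h^-$ has invertible differential at $u$.

A section in its kernel extends holomorphically over the $\DD_j$, so it vanishes. Given $h^-$, extend it holomorphically to outer collars of the $\DD_j$ and cut it off, obtaining $\xi_0$. Solve $\bar\partial\xi_1=\bar\partial\xi_0$ on $\DD$ with the linearized constraints, the right side being extended by zero. Then $\xi_0-\xi_1$ is holomorphic with negative part $h^-$. This proves the claim. So the boundary values of the outer maps form a graph
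\[
h^+=\Xi(h^-),\qquad\Xi\text{ smooth},\quad\Xi(0)=0 .
\]

\emph{Step 3: a family of inner problems.}
Let $J_j$ be a small perturbation of the complex structure which depends on $\zeta\in\DD_j$ and is trivial on the annulus $\epsilon/2\le|\zeta|\le\epsilon$. For $\tau\in[0,1]$ consider tuples of $J_j$-holomorphic maps $u_j:\DD_j\to X|_{U_j}$ of class $[e]+C_j$, possibly with sphere bubbles, such that
\begin{equation}\label{eq:match}
h^+=\tau\,\Xi(h^-).
\end{equation}
We impose two bounds. On the annulus, $u_j$ is within a small $\delta$ of $e$. Its image lies in a fixed compact neighborhood of $e(\DD_j)$ and of all trees through $e(0)$.

The negative Fourier coefficients of $h$ can be read on $|\zeta|=\epsilon/2$, so the $k$-th one is $O(2^{-|k|}\delta)$. Thus $h^-$ is small and lies in a compact set, and by \eqref{eq:match} so does $h^+$. The areas are then bounded, and Gromov compactness holds up to the boundary.

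Suppose the perturbations are trivial. On the main component $s\circ u_j$ has winding number one. So that component meets exactly one toric divisor, once, and the winding numbers of $t$ show that it is $D_{q_j}$. The coordinates of Step 1 are therefore holomorphic on the main component, which means $h^-=0$. Then $h^+=0$ by \eqref{eq:match}, and the main component is $e$. So for \emph{every} $\tau$ the unperturbed solution space is $\mathfrak M(\bq,C)$.

By compactness, for small perturbations all solutions are close to $\mathfrak M(\bq,C)$, and the two bounds are never attained. For $\tau=1$ the solutions are exactly the perturbed discs near $\mathfrak M(\bq,C)$, by Step 2.

\emph{Step 4: the cobordism.}
The linearization is $\xi\mapsto(D\xi,\ \xi^+-\tau\,d\Xi(\xi^-))$, where $D$ is a Cauchy--Riemann operator without boundary condition. The operator $D$ is onto, and $\xi\mapsto\xi^-$ is compact on its kernel by the estimate above. At $\tau=0$ we have the Cauchy--Riemann problem on the spheres obtained by capping off the $\DD_j$, for sections vanishing at $\infty$. Its index is $2\sum c_1(C_j)=0$. So the problem is Fredholm of index zero for all $\tau$ and all classes.

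A cokernel element which annihilates all variations of the $J_j$ has its first component zero on an open set of each $\DD_j$, and hence everywhere by unique continuation. Its second component then vanishes too. So generic $J_j$ give transversality as in \cite[Sections 6.3 and 6.7]{MS}. Simple spheres sweep out dimension at most $2N-4$. Configurations consisting of $\tau$, a smooth solution, a point $\zeta$ and a simple sphere through $u_j(\zeta)$ therefore have dimension $1+2+(2N-4)-2N<0$. So no bubbling occurs, and the solutions form a compact one-dimensional cobordism.

Orient it by deforming the linearization to $\tau=0$ and then to a complex linear operator. At $\tau=1$ this is the usual orientation. Indeed, both orientations are compatible with gluing in complex-oriented spheres, so it suffices to compare them when all $C_j=0$. There the only unperturbed solution is $e$. It is regular for all $\tau$ and counts $+1$ in both, by Lemma \ref{discs}.

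At $\tau=0$ the problem is a product over $j$. Each factor has a count which is independent of $J_j$, by the same cobordism argument. Choosing $J_j$ to be a product shows that $\C^{m-1}$ plays no role. So the count depends only on $(M_{a_j},q_j,C_j,\epsilon)$. To evaluate it, apply Steps 1--4 to the basic disc $\beta_{q_j}$ of a moment-map fiber in $M_{a_j}$ on which $|s|=1$, with $\{s=\frac12\}$ in place of $D_v$. There is a single factor, and the total is $n^{a_j}_{q_j,C_j}$ by definition.
\end{proof}

\subsection{SYZ from $X(f;Q,\psi)$ to $X(g;P)$}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Define semi-flat complex coordinates $(y,w)$ by
\[
y^\alpha w^\gamma=\exp\Big(-\int_{(\alpha,\gamma)}\eta\Big)\Hol_\nabla(\alpha,\gamma).
\]
By \eqref{eq:area} and Lemma \ref{discs}, the weight of $\mathfrak M(\bq,C)$ is
\[
y^\alpha w^\gamma\prod_je^{-\psi_{a_j}(q_j)-\Psi\cdot C_j}w^{q_j}.
\]
Proposition \ref{product} shows that $n_\beta$ does not depend on $p$ and that the sum over $(\bq,C)$ factorizes:
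\begin{equation}\label{eq:Z}
Z_{(\alpha,\gamma)}=y^\alpha w^\gamma\prod_ag_a(w)^{\langle o_a,\alpha\rangle+h_{P_a}(\alpha)}.
\end{equation}
Put $\tilde y^\alpha=y^\alpha\prod_ag_a^{\langle o_a,\alpha\rangle}$. On each chamber $\tilde y$ and $w$ are algebraically independent, and
\[
Z_{(\alpha,\gamma)}=w^\gamma\,\tilde y^\alpha\prod_ag_a^{\,h_{P_a}(\alpha)}.
\]
So the $Z_v$ satisfy the same relations on all chambers. The vectors $(0,\pm e_j)$ give $w_j^{\pm1}$, and $(\alpha,e_1)$ is primitive for every $\alpha$. Hence the $Z_v$ generate
\[
\bigoplus_{\alpha\in\Z^m}\C[w^{\pm1}]\cdot\tilde y^\alpha\prod_ag_a^{\,h_{P_a}(\alpha)},
\]
which is the ring of $X(g;P)$.
\end{proof}

\begin{Rem}
The coordinates $(y,w)$ of a chamber are those of the torus $X(g;\{o_a\})$, which maps crepantly to $X^\vee$. This is the reason for passing to a minimal model of the mirror.

The construction is involutive. Suppose that $\psi$ is general and that $Y=X(g;P,\varphi)$ is smooth, with $\varphi$ large. Apply (1) to $Y$, after splitting the $g_a$ into irreducible factors. We get $Y^\vee=X(f';Q)$, where $f'_a$ is the polynomial \eqref{eq:g} of $(P_a,\varphi_a)$. It has the same Newton polytope as $f_a$, so $Y^\vee$ is a deformation of $X(f;Q)$.
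\end{Rem}

\subsection{Reversing a transition}\label{sec:reverse}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By (1) we have $\Theta_{X^\vee}(u,\alpha)=\Theta_X(\alpha,u)$. If the reverse transition exists, Lemma \ref{theta} applied to it gives $\Theta_{\tX}\le\Theta_{\hX}$. By the same lemma the original transition is then balanced.

Conversely, suppose it is balanced. After a finite base change and factoring the $F_b$, we may assume that $F_{b,c}$ is irreducible for general $c$. This does not affect balancedness. In the notation of \eqref{eq:matrix}, part (1) gives
\[
\hX^\vee=X(\widehat g;P),\qquad\tX^\vee=X(g;\widetilde P),
\]
where $\widehat g_a$ has Newton polytope $\widehat Q_a$ and $g_b$ has Newton polytope $Q_b$. Put $G_{a,0}=\prod_bg_b^{k_{ab}}$. By the first equation of \eqref{eq:matrix}, its Newton polytope is $\widehat Q_a$. By the second,
\[
\sum_aP_a\otimes\dv G_{a,0}=\sum_{a,b}k_{ab}\,P_a\otimes\dv g_b=\sum_b\widetilde P_b\otimes\dv g_b,
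\]
so $X(G_0;P)\cong\tX^\vee$.

Consider tuples $(G_a)$ of Laurent polynomials supported in the $\widehat Q_a$. Call one good if its Newton polytopes are the $\widehat Q_a$ and its divisors are smooth and cross normally. The tuple $\widehat g$ is good by assumption, and a general tuple is good by Bertini's theorem. Choose a polynomial curve $c\mapsto G_c$ which starts at $G_0$, has $G_1=\widehat g$, and passes through a general tuple. Remove the finitely many $c\ne0$ at which it is not good.

Fix a fine $\varphi$ for the $P_a$ and consider the family $X(G_c;P,\varphi)$. Its fibers over $c\neq0$ are minimal models by Lemma \ref{minimal}(2). Let $Y_0$ and $Y_1$ be the fibers over $0$ and $1$. Their affinizations are $\tX^\vee$ and $\hX^\vee$. Give $Y_0$ a reduced presentation and take a fine refinement. By Lemma \ref{minimal}(1) this is a minimal model $Y_2$ of $\tX^\vee$ with a projective morphism to $Y_0$. We obtain the transition $Y_2\to Y_0\rightsquigarrow Y_1$.

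If $m=1$, all these minimal models are smooth by Lemma \ref{minimal}(3), since the irreducible factors of the $g_b$ have smooth divisors. If $N\le3$ and $m\ne1$, then $T^\vee$ is a curve, and Lemma \ref{minimal}(2) applies to $Y_2$ as well.
\end{proof}

\section{Examples and limitations}\label{sec:ex}

\begin{Ex}[Generalized and orbifolded conifolds]
The smoothing $\widetilde{G_{k,l}}$ has the single pair $(P,Q)=([0,k]\times[0,l],[0,1])$. For $\psi=0$ we get $g=1+w$, so its mirror is $O_{k,l}$. The resolution $\widehat{G_{k,l}}$ has the pairs $([0,e_1],[0,k])$ and $([0,e_2],[0,l])$. Its mirror is $\{U_1V_1=g_1(w),\ U_2V_2=g_2(w)\}$ with $g_1,g_2$ of degrees $k,l$, which is $\widetilde{O_{k,l}}$. In the same way the mirror of $\widetilde{O_{k,l}}$ with $\psi=0$ is $G_{k,l}$, and that of $\widehat{O_{k,l}}$ is $\widetilde{G_{k,l}}$. This is the main theorem of \cite{KL}, and \eqref{eq:Z} gives the chamber formulas found there.
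\end{Ex}

\begin{Ex}[The cone over the sextic del Pezzo surface]
The threefolds
\[
uv=(1+z_1+z_2)(1+z_1^{-1}+z_2^{-1}),\qquad uv=(1+z_1)(1+z_2)(1+z_1/z_2)
\]
have two and three nodes. Both smooth to conic bundles with the same hexagonal Newton polygon, up to translation, whose mirror is the punctured cone over the sextic del Pezzo surface. The mirrors of their projective small resolutions are the two smoothings of this cone \cite{Alt}. They correspond to writing the hexagon as a sum of two triangles or of three segments. The opposite direction is due to \cite{Lau}.
\end{Ex}

\begin{Ex}[A self-mirror transition of fourfolds]
Let $\Delta$ be the standard triangle and $X_0=\{x_0x_1x_2=(1+z_1+z_2)^k\}$, so that $m=n=2$. Its crepant resolutions have $(P,Q)=(\Delta,k\Delta)$. Replacing the right side by a general polynomial of degree $k$ gives a smoothing with $(P,Q)=(k\Delta,\Delta)$. The two families are SYZ mirror to each other.
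\end{Ex}

\begin{Ex}[An unbalanced transition]
Let $X_c=\{uv=((1+z)^2-c)(1+cz)\}$, let $\hX$ be the minimal resolution of $X_0$, and take $\psi=0$ on $\tX$. Then $Y_2$ is the minimal resolution of $\{UV=(1+w)^3\}$, and $Y_1=\{UV=g(w)\}$ with $g$ quadratic. The intersection form of $Y_2$ contains the $A_2$ lattice. By simultaneous resolution, this lattice persists in the nearby fibers of any smoothing of a crepant contraction of $Y_2$. But $Y_1$ is open in the $A_1$ Milnor fiber, so its intersection form has rank at most one. Hence $Y_1$ is not such a fiber, even for a non-equivariant smoothing. For noncompact manifolds, Conjecture \ref{conj} therefore needs a condition at infinity.
\end{Ex}

\begin{Ex}[No smooth mirror]\label{ex:terminal}
The fourfold $\{uv=1+z_1z_2+z_2z_3+z_1z_3\}$ is smooth. Its Newton polytope is a tetrahedron of normalized volume two whose only lattice points are its vertices. The mirror is an open subset of $\C^4/\{\pm1\}$ containing the origin, and so has no crepant resolution.
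\end{Ex}

Theorem \ref{main} decides which equivariant geometric transitions over a torus are reversed. It says nothing about smoothings which break the torus symmetry, and we have not carried out the SYZ construction starting from a singular minimal model. It also does not prove Conjecture \ref{conj} for compact Calabi--Yau manifolds, for which the varieties studied here are only local models.

\end{document}
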